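\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red,linkcolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\bmo}[1]{\lVert #1\rVert_{BMO_{\rho}}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Bloom's Inequality via Cauchy's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bloom's theorem says that the norm of the commutator $[b,H]$, acting from one
$A_p$-weighted $L^p$ space to another, is comparable to a weighted $BMO$ norm
of $b$. We prove it for all $1<p<\infty$ by applying Cauchy's theorem on a
triangle and summing a finite telescoping series. The only weighted results
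used are the classical one-weight bounds for the maximal function and the
Hilbert transform.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Statement of Main Results}

A weight is a locally integrable, almost everywhere positive function $w$ on
$\R$. For a bounded interval $I$ we write $w(I)=\int_I w\,dx$ and
$\avg{u}_I=|I|^{-1}\int_I u\,dx$. Fix $1<p<\infty$ and put $w'=w^{1-p'}$. The
class $A_p$ consists of the weights with
\[
[w]_{A_p}=\sup_I\,\avg{w}_I\avg{w'}_I^{\,p-1}<\infty .
\]
For such a weight, $w'\in A_{p'}$, and $L^{p'}(w')$ is the dual of $L^p(w)$
under the pairing $\avg{f,g}=\int fg\,dx$. The class $C_c^\infty(\R)$ is dense
in both spaces.

Let $Hf(x)=\frac1\pi\,\mathrm{p.v.}\int\frac{f(t)}{x-t}\,dt$ be the Hilbert
transform, and let $b$ be a locally integrable, complex-valued function. Since
$H$ is antisymmetric, the commutator $[b,H]f=bHf-H(bf)$ is the distribution
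given by
\begin{equation}\label{e:form}
\avg{[b,H]f,g}=\int_\R b\,(gHf+fHg)\,dx,\qquad f,g\in C_c^\infty(\R).
\end{equation}
Its operator norm, possibly infinite, is computed on $f\in C_c^\infty(\R)$.
Reading $H(bf)$ as a pointwise principal value gives the same norm, see
Remark~\ref{r:pv}. The symbol is measured by
\begin{equation}\label{e:bmo}
\bmo{b}=\sup_I\frac1{\rho(I)}\int_I|b-\avg{b}_I|\,dx ,
\end{equation}
where $\rho$ is a weight. Remark~\ref{r:quadratic} treats the quadratic form
of this norm, and corrects the way it is displayed in \cite{HLW1}.

\begin{thm}[Bloom, \cite{Bloom}]\label{t:bloom}
Suppose that $1<p<\infty$ and $\mu,\lambda\in A_p$, and let
$\rho=(\mu/\lambda)^{1/p}$. For every locally integrable $b$,
\[
\lVert [b,H]:L^p(\mu)\to L^p(\lambda)\rVert\approx\bmo{b},
\]
with constants that depend only on $p$, $[\mu]_{A_p}$ and $[\lambda]_{A_p}$.
\end{thm}

The upper bound is the harder half, and it has several proofs. Bloom derived it
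from a weighted sharp function theorem. Holmes, Lacey and Wick used Haar
shifts, paraproducts and stopping times, for $p=2$ in \cite{HLW1} and in
general in \cite{HLW2}. Lerner, Ombrosi and Rivera-R\'ios \cite{LOR} dominated
the commutator by sparse operators, which leaves the oscillation of $b$ to be
handled by a further sparse argument. Isralowitz, Pott and Treil \cite{IPT}
found a short reduction to the matrix-weighted theory of singular integrals;
a two-weight John--Nirenberg theorem is then needed to reach \eqref{e:bmo}.
Recently, Laukkarinen and Lorist \cite{LL} indicated a route from scalar
weighted bounds through sparse and convex body domination. These later methods
apply to general Calder\'on--Zygmund operators, whereas ours is specific to
$H$.

The proof below uses no dyadic grid, sparse family, square or sharp function,
reverse H\"older inequality or John--Nirenberg inequality. For real $f$ and
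$g$, the function multiplying $b$ in \eqref{e:form} is the imaginary part of
$FG$, where $F=f+iHf$ and $G=g+iHg$ are holomorphic in the upper half-plane.
We show directly that, for \emph{any} weight $\rho$,
\begin{equation}\label{e:main}
|\avg{[b,H]f,g}|\le4\sqrt2\,\bmo{b}\int_\R F^*G^*\rho\,dx,
\end{equation}
where the star denotes the nontangential maximal function. For Bloom's weight,
H\"older's inequality splits the right side into one factor involving only
$\mu$ and one involving only $\lambda$.

The ingredients are classical. Estimating a Hankel form through a product of
holomorphic functions goes back to Nehari \cite{Nehari}, and the counterpart
for commutators to Coifman, Rochberg and Weiss \cite{CRW}.
Proposition~\ref{p:dual}, which gives \eqref{e:main}, is a version of one half
of the weighted $H^1$--$BMO$ duality of Muckenhoupt and Wheeden \cite{MW2} and
Garc\'ia-Cuerva \cite{GC}. We prove it in full. The proof follows Coifman's
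atomic decomposition \cite{Coifman}, in the elementary style of Wilson
\cite{Wilson} and Sharpley \cite{Sharpley}, and we claim no novelty for its
level sets or its shift of contour. A dyadic form of the duality is applied to
paraproducts in \cite{HLW2}, and in \cite{DLW} commutator bounds are used in
the opposite direction, to factor weighted $H^1$. The contribution of this note
is the observation that the level set argument, applied to $FG$, gives Bloom's
upper bound outright. It needs no hypothesis on $\rho$ and no theory of
weighted Hardy spaces, and the decomposition has only finitely many levels. We
have not found this proof in the literature. The lower bound is obtained from
the testing identity of \cite{CRW}, as in \cite{HLW1}, followed by H\"older's
inequality.

Section~\ref{s:dual} contains the duality inequality, and
Section~\ref{s:cauchy} the standard one-weight estimate for $F^*$. The theorem
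is proved in Section~\ref{s:proof}. Constants implied by $\lesssim$ and
$\approx$ depend only on $p$ and the $A_p$ characteristics of the weights
involved.

\section{A Duality Inequality for Bloom's BMO}\label{s:dual}

Let $\C_+$ be the upper half-plane, and let $\mathcal A$ be the algebra of
functions that are holomorphic in $\C_+$, continuous on $\overline{\C_+}$, and
tend to $0$ at infinity. For $\Phi\in\mathcal A$ and $x\in\R$, set
\[
\Phi^*(x)=\sup_{z\in x+\Gamma}|\Phi(z)|,\qquad
\Gamma=\{s+iy:\ |s|\le y\}.
\]
Note that the cone $\Gamma$ is closed, so it contains its vertex and its two
sides.

\begin{prop}\label{p:dual}
Let $\Phi\in\mathcal A$, and suppose that $h=\im\Phi|_\R$ has compact support
and integral zero. Then for every weight $\rho$ and every $b\in BMO_\rho$,
\[
\Bigl|\int_\R bh\,dx\Bigr|\le4\sqrt2\,\bmo{b}\int_\R\Phi^*\rho\,dx .
\]
\end{prop}

\begin{proof}
We may assume $\Phi\not\equiv0$. Then $\Phi^*$ is everywhere positive, by the
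identity theorem. It is also bounded, tends to $0$ at infinity, and is lower
semicontinuous, being a supremum of continuous functions. Hence the sets
\[
\Omega_k=\{x\in\R:\ \Phi^*(x)>2^k\},\qquad k\in\Z,
\]
are open and bounded. Define
\[
h_k=\begin{cases}
\avg{h}_I&\text{on each component interval $I$ of $\Omega_k$},\\
h&\text{outside $\Omega_k$}.
\end{cases}
\]
For large $k$ the set $\Omega_k$ is empty, and $h_k=h$. For very negative $k$
a single component of $\Omega_k$ contains the support of $h$, since $\Phi^*$
has a positive minimum on each compact interval; then $h_k=0$. Thus
$h=\sum_k(h_{k+1}-h_k)$, with only finitely many nonzero terms.

We claim that
\begin{equation}\label{e:size}
|h_k|\le\sqrt2\cdot2^k .
\end{equation}
Outside $\Omega_k$ we have $|h|\le\Phi^*\le2^k$. Let $I=(\alpha,\beta)$ be a
component of $\Omega_k$, and consider the right isosceles triangle in
$\overline{\C_+}$ with hypotenuse $I$. Its legs have total length
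$\sqrt2\,|I|$, and they lie in the cones $\alpha+\Gamma$ and $\beta+\Gamma$.
As $\alpha,\beta\notin\Omega_k$, we have $|\Phi|\le2^k$ on both legs. Cauchy's
theorem gives
\[
\Bigl|\int_Ih\,dx\Bigr|\le\Bigl|\int_I\Phi\,dx\Bigr|\le\sqrt2\,|I|\,2^k,
\]
which proves \eqref{e:size}.

The difference $h_{k+1}-h_k$ vanishes outside $\Omega_k$. If $I$ is a component
of $\Omega_k$, then $I\cap\Omega_{k+1}$ is a union of components of
$\Omega_{k+1}$, so on $I$ we have $h_k=\avg{h}_I=\avg{h_{k+1}}_I$. Therefore,
by \eqref{e:size},
\[
\Bigl|\int_Ib\,(h_{k+1}-h_k)\,dx\Bigr|
=\Bigl|\int_I(b-\avg{b}_I)\,h_{k+1}\,dx\Bigr|
\le\sqrt2\cdot2^{k+1}\bmo{b}\,\rho(I).
\]
Sum over $I$ and $k$, and use $\sum_{k:\,2^k<t}2^k\le2t$:
\[
\Bigl|\int_\R bh\,dx\Bigr|
\le2\sqrt2\,\bmo{b}\sum_k2^k\rho(\Omega_k)
\le4\sqrt2\,\bmo{b}\int_\R\Phi^*\rho\,dx.\qedhere
\]
\end{proof}

\section{A One Weight Inequality for Cauchy Integrals}\label{s:cauchy}

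Let $M$ be the Hardy--Littlewood maximal operator. We use the theorems of
Muckenhoupt \cite{Muck} and of Hunt, Muckenhoupt and Wheeden \cite{HMW}: for
$1<p<\infty$ and $w\in A_p$,
\begin{equation}\label{e:classical}
\lVert Mf\rVert_{L^p(w)}+\lVert Hf\rVert_{L^p(w)}\lesssim\lVert f\rVert_{L^p(w)}.
\end{equation}
The Cauchy integral of $f\in C_c^\infty(\R)$ is
\[
F(z)=\frac i\pi\int_\R\frac{f(t)}{z-t}\,dt
=2\int_0^\infty\widehat f(\xi)\,e^{2\pi iz\xi}\,d\xi,\qquad z\in\C_+ .
\]

\begin{lm}\label{l:cauchy}
The function $F$ belongs to $\mathcal A$ and equals $f+iHf$ on $\R$. For
$1<p<\infty$ and $w\in A_p$, we have
$\lVert F^*\rVert_{L^p(w)}\lesssim\lVert f\rVert_{L^p(w)}$.
\end{lm}

\begin{proof}
The first formula for $F$ gives the decay at infinity. The second shows that
$F$ is continuous up to $\R$, with boundary values $u=f+iHf$, and that
$F(s+iy)=P_y*u(s)$, where $P_y(s)=\frac{y}{\pi(s^2+y^2)}$. If $|s-x|\le y$,
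then $P_y(s-t)\le3P_y(x-t)$ for all $t$. Since $P_y$ is even, decreasing on
$(0,\infty)$ and of integral one, it follows that $F^*\le3Mu$. Now apply
\eqref{e:classical}.
\end{proof}

\section{Proof of Bloom's Theorem, \texorpdfstring{$1<p<\infty$}{1<p<infinity}}
\label{s:proof}

Both directions use the factorizations
\begin{equation}\label{e:factor}
\rho=\mu^{1/p}(\lambda')^{1/p'},\qquad \rho^{-1}=\lambda^{1/p}(\mu')^{1/p'}.
\end{equation}
In particular, $\rho$ and $\rho^{-1}$ are weights.

\begin{proof}[Proof of Sufficiency in Theorem \ref{t:bloom}]
Let $f,g\in C_c^\infty(\R)$. After splitting into real and imaginary parts, we
may take both to be real. Let $F$ and $G$ be their Cauchy integrals. Then
$FG\in\mathcal A$, and on the real line
\[
\im(FG)=gHf+fHg .
\]
This function has compact support, and it has integral zero because $H$ is
antisymmetric. Since $(FG)^*\le F^*G^*$, Proposition~\ref{p:dual} and
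\eqref{e:form} give \eqref{e:main}. By \eqref{e:factor}, H\"older's inequality,
and Lemma~\ref{l:cauchy} for $\mu\in A_p$ and $\lambda'\in A_{p'}$,
\[
\int_\R F^*G^*\rho\,dx
\le\lVert F^*\rVert_{L^p(\mu)}\lVert G^*\rVert_{L^{p'}(\lambda')}
\lesssim\lVert f\rVert_{L^p(\mu)}\lVert g\rVert_{L^{p'}(\lambda')}.
\]
By duality, $[b,H]f$ is a function in $L^p(\lambda)$, of norm
$\lesssim\bmo{b}\lVert f\rVert_{L^p(\mu)}$.
\end{proof}

\begin{proof}[Proof of Necessity in Theorem \ref{t:bloom}]
Suppose that the commutator has finite norm $N$. Fix an open interval $I$ with
center $c$, and let $X(x)=x-c$. For integrable $u$ with compact support,
$XHu-H(Xu)=\frac1\pi\int u$. Taking $u=f$ and $u=bf$, we find
\[
b\int f-\int bf=\pi\bigl(X\,[b,H]f-[b,H](Xf)\bigr),\qquad f\in C_c^\infty(I).
\]
If $0\le f\le1$, the right side has norm at most $\pi N|I|\,\mu(I)^{1/p}$ in
$L^p(I,\lambda)$, because $|X|\le|I|/2$ on $I$. Let $f$ increase to
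$\mathbf 1_I$. Fatou's lemma gives
\begin{equation}\label{e:test}
\Bigl(\int_I|b-\avg{b}_I|^p\lambda\,dx\Bigr)^{1/p}\le\pi N\mu(I)^{1/p}.
\end{equation}
By the Cauchy--Schwarz inequality, \eqref{e:factor} and H\"older's inequality,
\[
1\le\avg{\rho}_I\avg{\rho^{-1}}_I
\le\avg{\rho}_I\avg{\lambda}_I^{1/p}\avg{\mu'}_I^{1/p'}.
\]
We apply H\"older's inequality with \eqref{e:test}, and then insert the last
bound:
\begin{align*}
\avg{|b-\avg{b}_I|}_I
&\le\pi N\avg{\mu}_I^{1/p}\avg{\lambda'}_I^{1/p'}\\
&\le\pi N\avg{\rho}_I\cdot\avg{\mu}_I^{1/p}\avg{\mu'}_I^{1/p'}
\cdot\avg{\lambda}_I^{1/p}\avg{\lambda'}_I^{1/p'}.
\end{align*}
Hence $\bmo{b}\le\pi\,([\mu]_{A_p}[\lambda]_{A_p})^{1/p}N$.
\end{proof}

This completes the proof of the theorem. We close with remarks on its
formulation and on the constants.

\begin{rem}\label{r:quadratic}
The weighted John--Nirenberg equivalence of Muckenhoupt and Wheeden \cite{MW1}
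is here a consequence of the proof. By \eqref{e:factor} and H\"older's
inequality, $[\rho]_{A_2}\le([\mu]_{A_p}[\lambda]_{A_p})^{1/p}$. Apply the upper
bound and \eqref{e:test} with exponent $2$ to the pair $(\rho,\rho^{-1})$, whose
Bloom weight is again $\rho$. This gives
\[
\sup_I\Bigl(\frac1{\rho(I)}\int_I|b-\avg{b}_I|^2\rho^{-1}\,dx\Bigr)^{1/2}
\lesssim\bmo{b},
\]
and the reverse inequality is Cauchy--Schwarz. So Theorem~\ref{t:bloom} holds
equally with this quadratic norm.

The factor $\rho^{-1}$ is missing from the definition displayed in the arXiv
version of \cite{HLW1}, and it is needed. Take $p=2$, $\mu=|x|^{1/2}$,
$\lambda=1$ and $b=\rho=|x|^{1/4}$. Both $bH$ and $Hb$ map $L^2(\mu)$ boundedly
to $L^2(\lambda)$. Yet for $I=(0,r)$, the quantity
$\rho(I)^{-1}\int_I|b-\avg{b}_I|^2dx$ is a positive multiple of $r^{1/4}$, which
is unbounded.
\end{rem}

\begin{rem}\label{r:pv}
One may also define $H(bf)$ as the almost everywhere limit of the truncations
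$H_\varepsilon(bf)$. The proof of necessity is then unchanged. When
$b\in BMO_\rho$ the two definitions agree. Indeed, put $u=bf\in L^1$. By the
proof of sufficiency, the distribution $Hu$ is a locally integrable function
$U$. For an even mollifier $\varphi\in C_c^\infty(\R)$, we have
$\varphi_\varepsilon*U-H_\varepsilon u=\psi_\varepsilon*u$, where
$\psi(x)=H\varphi(x)-\frac1{\pi x}\mathbf 1_{|x|>1}$ is odd and
$O((1+|x|)^{-2})$. Thus $H_\varepsilon u\to U$ at every common Lebesgue point of
$u$ and $U$.
\end{rem}

\begin{rem}
The argument also recovers the constant obtained in \cite{LOR}. For
$z=s+iy\in\C_+$ with $|s-x|\le y$,
\[
\Bigl|\frac1{z-t}-\frac{\mathbf 1_{|x-t|>2y}}{x-t}\Bigr|\le CP_y(x-t),
\]
so $F^*\le CMf+H_*f$, where $H_*f=\sup_\varepsilon|H_\varepsilon f|$. Both $M$
and $H_*$ have norm at most $C_p[w]_{A_p}^{\max(1,1/(p-1))}$ on $L^p(w)$, by
\cite{Buckley} and \cite{HLM}. Since
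$[\lambda']_{A_{p'}}=[\lambda]_{A_p}^{1/(p-1)}$, inequality \eqref{e:main}
yields
\[
\lVert[b,H]:L^p(\mu)\to L^p(\lambda)\rVert
\le C_p\bigl([\mu]_{A_p}[\lambda]_{A_p}\bigr)^{\max(1,1/(p-1))}\bmo{b}.
\]
\end{rem}

\begin{thebibliography}{99}

\bibitem{Bloom}
S. Bloom, \emph{A commutator theorem and weighted BMO},
Trans. Amer. Math. Soc. \textbf{292} (1985), 103--122.

\bibitem{Buckley}
S. M. Buckley, \emph{Estimates for operator norms on weighted spaces and reverse
Jensen inequalities}, Trans. Amer. Math. Soc. \textbf{340} (1993), 253--272.

\bibitem{Coifman}
R. R. Coifman, \emph{A real variable characterization of $H^p$},
Studia Math. \textbf{51} (1974), 269--274.

\bibitem{CRW}
R. R. Coifman, R. Rochberg and G. Weiss, \emph{Factorization theorems for Hardy
spaces in several variables}, Ann. of Math. (2) \textbf{103} (1976), 611--635.

\bibitem{DLW}
X. T. Duong, J. Li and B. D. Wick, \emph{Two weight commutators for
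Beurling--Ahlfors operator}, arXiv:1707.09513.

\bibitem{GC}
J. Garc\'ia-Cuerva, \emph{Weighted $H^p$ spaces},
Dissertationes Math. \textbf{162} (1979).

\bibitem{HLW1}
I. Holmes, M. T. Lacey and B. D. Wick, \emph{Bloom's inequality: commutators in
a two-weight setting}, arXiv:1505.07947.

\bibitem{HLW2}
I. Holmes, M. T. Lacey and B. D. Wick, \emph{Commutators in the two-weight
setting}, Math. Ann. \textbf{367} (2017), 51--80.

\bibitem{HMW}
R. Hunt, B. Muckenhoupt and R. Wheeden, \emph{Weighted norm inequalities for the
conjugate function and Hilbert transform},
Trans. Amer. Math. Soc. \textbf{176} (1973), 227--251.

\bibitem{HLM}
T. Hyt\"onen, M. T. Lacey, H. Martikainen, T. Orponen, M. C. Reguera,
E. T. Sawyer and I. Uriarte-Tuero, \emph{Weak and strong type estimates for
maximal truncations of Calder\'on--Zygmund operators on $A_p$ weighted spaces},
J. Anal. Math. \textbf{118} (2012), 177--220.

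\bibitem{IPT}
J. Isralowitz, S. Pott and S. Treil, \emph{Commutators in the two scalar and
matrix weighted setting}, arXiv:2001.11182.

\bibitem{LL}
A. Laukkarinen and E. Lorist, \emph{Sparse domination implies convex body
domination}, arXiv:2608.24802.

\bibitem{LOR}
A. K. Lerner, S. Ombrosi and I. P. Rivera-R\'ios, \emph{On pointwise and
weighted estimates for commutators of Calder\'on--Zygmund operators},
Adv. Math. \textbf{319} (2017), 153--181.

\bibitem{Muck}
B. Muckenhoupt, \emph{Weighted norm inequalities for the Hardy maximal
function}, Trans. Amer. Math. Soc. \textbf{165} (1972), 207--226.

\bibitem{MW1}
B. Muckenhoupt and R. L. Wheeden, \emph{Weighted bounded mean oscillation and
the Hilbert transform}, Studia Math. \textbf{54} (1976), 221--237.

\bibitem{MW2}
B. Muckenhoupt and R. L. Wheeden, \emph{On the dual of weighted $H^1$ of the
half-space}, Studia Math. \textbf{63} (1978), 57--79.

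\bibitem{Nehari}
Z. Nehari, \emph{On bounded bilinear forms},
Ann. of Math. (2) \textbf{65} (1957), 153--162.

\bibitem{Sharpley}
R. Sharpley, \emph{On the atomic decomposition of $H^1$ and interpolation},
Proc. Amer. Math. Soc. \textbf{97} (1986), 186--188.

\bibitem{Wilson}
J. M. Wilson, \emph{On the atomic decomposition for Hardy spaces},
Pacific J. Math. \textbf{116} (1985), 201--207.

\end{thebibliography}

\end{document}
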